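\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amscd}
\usepackage[a4paper,text={150mm,240mm},centering]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\bS}{\mathbb S}
\newcommand{\bG}{\mathbf G}
\newcommand{\sG}{\mathcal G}
\newcommand{\sO}{\mathcal O}
\newcommand{\sW}{\mathcal W}
\newcommand{\sB}{\mathcal B}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Exp}{\mathrm{Exp}}
\newcommand{\Ba}{\mathrm{Bar}}
\newcommand{\alt}{\mathrm{alt}}
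\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\RG}{\check R\Gamma}
\DeclareMathOperator*{\holim}{holim}

\begin{document}

\title[$p$-adic deformation]{$p$-adic deformation of $K$-theory classes
by a Leray--Hirsch argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, for every odd prime $p$, of the theorem of Bloch,
Esnault and Kerz on the formal $p$-adic deformation of rational
$K_0$-classes. The Hodge condition lets us apply a Leray--Hirsch argument
to the groupoid of liftings of a vector bundle. The proof uses no
topological cyclic homology and computes no higher $K$-group.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
This note is about lifting classes of vector bundles from the special
fibre of a $p$-adic scheme to its infinitesimal neighbourhoods. Bloch,
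Esnault and Kerz \cite{BEK} found a Hodge theoretic criterion for this.
We deduce their theorem from classical facts on the homology of groups
and Lie algebras.

Let $k$ be a perfect field of characteristic $p>2$. Put $W=W(k)$,
$W_n=W/p^n$ and $K=W[1/p]$. For a smooth projective scheme $X/W$ write
$X_n=X\otimes_W W_n$. We have Berthelot's isomorphism and the
crystalline Chern character,
\[
\Phi:H^i_\dR(X/W)\xrightarrow{\sim}H^i_\cris(X_1/W),\qquad
\ch:K_0(X_1)\to\bigoplus_r H^{2r}_\cris(X_1/W)_\Q .
\]

The model case is that of a line bundle on $X_1$. Its local liftings form
a gerbe with band $1+p\sO$, which the logarithm identifies with $p\sO$.
Berthelot and Ogus \cite{BO2} show that, rationally, the class of this
gerbe is the crystalline Chern class modulo $F^1$. So a power of the line
bundle lifts exactly when its Chern class lies in $F^1H^2_\dR(X_K/K)$.
The $p$-adic variational Hodge conjecture of Fontaine and Messing
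predicts a similar criterion in higher codimension. Its formal part is
the following statement.

\begin{thm}\label{main}
Assume $p>2$, and let $X/W$ be smooth and projective. For
$\xi_1\in K_0(X_1)_\Q$ the two conditions below are equivalent.
\begin{itemize}
\item[(a)] The class $\Phi^{-1}\ch(\xi_1)$ lies in
$\bigoplus_r F^rH^{2r}_\dR(X_K/K)$.
\item[(b)] The class $\xi_1$ lies in the image of
$\big(\varprojlim_n K_0(X_n)\big)_\Q\to K_0(X_1)_\Q$.
\end{itemize}
\end{thm}

For $p>\dim X_1+6$ this is \cite[Thm.~1.3]{BEK}. It is proved there with
motivic and syntomic complexes, $p$-adic vanishing cycles and topological
cyclic homology. Beilinson \cite{Be}, following Goodwillie \cite{Go},
identified continuous relative $K$-theory with cyclic homology up to
isogeny. He combined Lazard's theory and the Loday--Quillen--Tsygan
theorem with Volodin's model, Suslin's stability theorem and a
Milnor--Moore theorem up to isogeny. This gives an obstruction to
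lifting, but he left its comparison with the crystalline Chern character
open. Antieau, Mathew, Morrow and Nikolaus \cite[Thm.~D]{AMMN} proved the
theorem for all $p$, for proper $X$ and over ramified bases. Their proof
rests on the Dundas--Goodwillie--McCarthy theorem, B\"okstedt's
computation of $\mathrm{THH}(\F_p)$ and the Nikolaus--Scholze theory of
cyclotomic spectra. Versions at finite level and for semistable schemes
are given in \cite{Hu} and \cite{BLMP}.

Three remarks delimit what is done here.
\begin{itemize}
\item[(i)] The only theorem we need from higher $K$-theory is the
Mayer--Vietoris property. The other main inputs are the finiteness of the
stable homotopy groups of spheres, the invariant theory of $\GL_N$, the
Hochschild--Kostant--Rosenberg theorem, and the formal properties of
crystalline cohomology and Chern classes.
\item[(ii)] We work with a single vector bundle of fixed rank. This is
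why no plus construction, stability theorem or study of primitive
elements appears.
\item[(iii)] We do not determine the relative $K$-groups. Nor do we
recover the integral results of \cite{BEK} or the additional cases of
\cite{AMMN}.
\end{itemize}

Here is the method. The local liftings of a vector bundle $E$ of rank $N$
form a gerbe $\sG$ over $X_1$. Think of it as a fibration whose fibre is
the classifying space of a congruence subgroup of $\GL_N(\sO)$. A lifting
of $E$ is a section, and in general there is none. In
Section~\ref{sec.lift} we observe that a multiple of $[E]$ lifts as soon
as the fibration has a section \emph{in rational continuous homology}.

In Sections~\ref{sec.lazard} and~\ref{sec.lie} we show that, in degrees
below $N$, the fibre has the homology of the symmetric algebra on
$\bigoplus_r\Omega^{<r}[2r-1]$. In Section~\ref{sec.chern} we show that
the cocycles giving this description transgress to polynomials in the
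Chern classes, taken modulo $F^r$. We never need to know which
polynomials occur, because condition (a) kills all of them. So the
cocycles extend from the fibre to $\sG$. As in the Leray--Hirsch theorem,
their cup products then split the fibration homologically. This is done
in Section~\ref{sec.hodge}.

The computation of the fibre follows Beilinson:
Propositions~\ref{lazard} and~\ref{lqt} are versions of results in
\cite{Be}, and we prove both. The use of the Weil algebra is modelled on
Beilinson's comparison of his regulator with Borel's, and on its $p$-adic
form due to Huber and Kings \cite{HK}. What we believe to be new is the
replacement of relative $K$-theory by the homology of $\sG$, together
with the Leray--Hirsch argument.

\section{The groupoid of liftings}\label{sec.lift}

\noindent
This section reduces the lifting problem to a question about chain
complexes.

Complexes are graded homologically, so $\Omega^j$ sits in degree $2r-1-j$
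of $\Omega^{<r}[2r-1]$. Here $\Omega^{<r}=\Omega/F^r\Omega$ and
$F^r\Omega=\Omega^{\ge r}$. Diagrams, natural maps and homotopies are
taken in the $\infty$-categories of complexes and of spectra. We write
$C(-)$ for the integral chain complex of a group or groupoid. A tilde
denotes the kernel of the augmentation.

Assume $X$ connected. Let $c\ge1$ and let $E$ be a vector bundle of rank
$N$ on $X_c$. Cover $X_1$ by affine opens $U^0,\dots,U^m$ over which $E$
is free. The letter $U$ stands for any of the intersections
$\bigcap_{i\in I}U^i$, with $\emptyset\ne I\subset\{0,\dots,m\}$, and
$U_n\subset X_n$ is the corresponding open subscheme. We write $\RG$ for
the homotopy limit over $I$. This finite limit commutes with $\otimes\Q$,
takes a constant diagram to its value, and lowers connectivity by at most
$m$.

\begin{defn}
For $n\ge0$ let $\sG_n(U)$ be the groupoid of vector bundles $E'$ on
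$U_{c+n}$ equipped with an isomorphism $E'|_{U_c}\cong E|_{U_c}$.
\end{defn}

A basis of $E|_{U_c}$ lifts to a basis of any $E'$. So it gives
equivalences, compatible with $n$,
\begin{equation}\label{fibre}
\sG_n(U)\simeq B\ker\big(\GL_N(U_{c+n})\to\GL_N(U_c)\big).
\end{equation}

\begin{prop}\label{criterion}
Let $1\le\nu\le\infty$. Suppose that the augmentation
\[
H_0\big(\RG\holim_{n\le\nu}C(\sG_n)\big)\to\Z
\]
is not zero. Then a nonzero multiple of $[E]$ lies in the image of
$\varprojlim_{n\le\nu}K_0(X_{c+n})\to K_0(X_c)$.
\end{prop}

\begin{proof}
Let $\bS$ be the sphere spectrum. The fibre of the Hurewicz map
$\Sigma^\infty_+\sG_n(U)\to C(\sG_n(U))$ is
$\tau_{\ge1}\bS\wedge\sG_n(U)_+$. The groups $\pi_i\bS$ are finite for
$i>0$ \cite{Se1}. By the Atiyah--Hirzebruch spectral sequence, $\pi_q$ of
the fibre is killed by $\prod_{i=1}^q|\pi_i\bS|$, which is independent of
$n$. By Lemma~\ref{towers}(a) the Hurewicz map is still a rational
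equivalence after applying $\RG\holim_n$. Hence there is
\[
z\in\pi_0\big(\RG\holim_{n\le\nu}\Sigma^\infty_+\sG_n\big)
\]
whose augmentation $e\in\pi_0\bS=\Z$ is not zero.

Let $\mathbf K$ denote non-connective $K$-theory. Viewing a vector bundle
as a point of $K$-theory gives natural maps
$\Sigma^\infty_+\sG_n(U)\to\mathbf K(U_{c+n})$. By Mayer--Vietoris
\cite[Thm.~8.1]{TT}, $\RG$ of the target is $\mathbf K(X_{c+n})$. Its
$\pi_0$ is the Grothendieck group of vector bundles, as $X$ is projective
\cite[Cor.~3.9]{TT}. So $z$ gives a compatible system of classes in the
groups $K_0(X_{c+n})$. For $n=0$ the groupoid $\sG_0(U)$ is contractible,
with object $E|_{U_c}$. Thus the class in $K_0(X_c)$ is $e[E]$.
\end{proof}

\begin{cor}\label{reduction}
Every class in $K_0(X_1)$ has a nonzero multiple of the form
$[E|_{X_1}]+\zeta|_{X_1}$, where $E$ is a vector bundle on $X_2$ and
$\zeta\in K_0(X)$.
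\end{cor}

\begin{proof}
For $c=\nu=1$ the group in \eqref{fibre} is an $\F_p$-vector space, hence
rationally acyclic. So Proposition~\ref{criterion} applies to every
bundle on $X_1$, and a multiple of the given class lifts to some
$[E']-[E'']\in K_0(X_2)$. Choose a surjection $\sO(-a)^b\to E''$. Let $E$
be the direct sum of its kernel and $E'$, and put $\zeta=-b[\sO(-a)]$.
\end{proof}

From now on $c=2$.

\section{Congruence subgroups and Lie algebras}\label{sec.lazard}

\noindent
We prove the form of Lazard's comparison \cite{La} that we need. The
groups have infinite rank, so we work with towers.

Let $R$ be a $p$-adically complete associative ring without $p$-torsion.
Put
\[
G=1+p^2R,\quad \Gamma_n=G/(1+p^{n+2}R),\quad
\fg=pR,\quad \fg_n=\fg/p^n\fg,\quad V=\fg_1 .
\]
The Lie algebra $\fg_n$ is free as a $\Z/p^n$-module. By
Poincar\'e--Birkhoff--Witt, so is its enveloping algebra $D_n$. Put
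$D=\varprojlim D_n$. Since $[\fg,\fg]\subset p\fg$, we have
$D_1=\Sym\,V$.

Each $g\in G$ equals $\exp(p\,x(g))$ for a unique $x(g)\in\fg$. The map
$x$ induces group isomorphisms $\Gamma_1\cong\fg_1$ and
$\Gamma_2\cong\fg_2$. Forming the same exponential in $D$, we define
\[
\ell(g)=\sum_{i\ge0}\frac{p^i}{i!}\,x(g)^i\in D^\times .
\]
As $p$ is odd, the Campbell--Hausdorff series of two elements of $p\fg$
converges in $p\fg$, and it computes the product of their exponentials
both in $R$ and in $D$ \cite[Ch.~II, \S8]{Bou}. So $\ell$ is a
homomorphism. It induces $\Gamma_n\to D_n^\times$.

Let $\Ba(D_n)$ be the bar complex, with terms $D_n^{\otimes q}$. Let
$\Lambda(\fg_n)$ be the Chevalley--Eilenberg chain complex. We have maps
of differential graded coalgebras
\[
C(\Gamma_n)/p^n\xrightarrow{\ \ell\ }\Ba(D_n)
\xleftarrow{\ \alt\ }\Lambda(\fg_n).
\]
The antisymmetrization map $\alt$ is a quasi-isomorphism
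\cite[Ch.~XIII, \S7]{CE}.

\begin{prop}\label{lazard}
The maps
\[
\holim_n\widetilde C(\Gamma_n)\xrightarrow{\ \ell\ }
\varprojlim_n\widetilde{\Ba}(D_n)\xleftarrow{\ \alt\ }
\varprojlim_n\widetilde\Lambda(\fg_n)
\]
are rational quasi-isomorphisms.
\end{prop}

We first compute homology modulo $p$. For finite groups the computation
is known, see \cite{BP}. Regard $\Lambda^qV$ as the space of alternating
tensors in $V^{\otimes q}$, and put
\[
\kappa[g_1|\cdots|g_q]=x(g_1)\otimes\cdots\otimes x(g_q).
\]

\begin{lem}\label{modp}
The map $\kappa$ induces an isomorphism from the pro-group
$\{H_q(\Gamma_n,\F_p)\}_n$ to the constant pro-group $\Lambda^qV$.
\end{lem}

\begin{proof}
We pass to cohomology with coefficients in $\F_p$. Being dual to
homology, the cohomology groups and their spectral sequences consist of
profinite vector spaces and continuous maps. Tensor, exterior and
symmetric powers in this proof are completed accordingly.

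Let $x:V^*\to H^1(\Gamma_n)$ come from $\Gamma_n\to V$. Let
$s_n:V^*\to H^2(\Gamma_n)$ be the class of the central extension
\begin{equation}\label{central}
0\to V\to\Gamma_{n+1}\to\Gamma_n\to1 .
\end{equation}
We claim that $H^*(\Gamma_n)=\Lambda(x)\otimes\Sym(s_n)$, the free graded
commutative algebra on these two copies of $V^*$. For $n=1$ the class
$s_1$ is the Bockstein of $x$, and this is the usual description of
$H^*(V)$ for odd $p$.

Assume the claim for $n$. Write the cohomology of the kernel in
\eqref{central} as $\Lambda(y)\otimes\Sym(y')$, with $y'$ the Bockstein
of $y$. The spectral sequence of the extension has
\[
E_2=\Lambda(x)\otimes\Sym(s_n)\otimes\Lambda(y)\otimes\Sym(y'),
\qquad d_2y=\pm s_n .
\]
The preimage of the kernel in $\Gamma_{n+2}$ is
$(1+p^{n+2}R)/(1+p^{n+4}R)\cong R/p^2$. So $s_{n+1}$ restricts to $y'$,
and $y'$ is a permanent cycle. Exactness of the Koszul complex gives
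$E_3=\Lambda(x)\otimes\Sym(y')=E_\infty$. This proves the claim for
$n+1$.

Inflation to $\Gamma_{n+1}$ preserves $x$ and kills $s_n$. So the
ind-object $\{H^*(\Gamma_n)\}$ is isomorphic to $\Lambda(x)$. Since
$\kappa$ is dual to the cup product of the classes $x$, the lemma
follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{lazard}]
Let $\Gamma_n$ act on $D_n$ by right multiplication through $\ell$. Let
$M_n$ be the chain complex of $\Gamma_n$ with these coefficients. It is a
complex of free left $D_n$-modules, with an augmentation
$M_n\to\Z/p^n$.

\smallskip
{\em 1st step: the Bockstein complex of the pro-complex
$\widetilde M=\{\widetilde M_n\}$ is exact.}

The action on $D_1$ is trivial. By Lemma~\ref{modp}, $\kappa$ identifies
the pro-group $H_q(M/p)$ with $\Sym\,V\otimes\Lambda^qV$. Modulo $p^2$ we
have $\ell(g)=1+p\,x(g)$. So the differential of $M_n/p^2$ is
$d_0+p\,d_1$, where $d_0$ is the differential for the trivial action and
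\[
d_1\big(u[g_1|\cdots|g_q]\big)=u\,x(g_1)[g_2|\cdots|g_q].
\]
For $n\ge2$ the map $x:\Gamma_n\to\fg_2$ is a homomorphism, so
$\kappa d_0=0$ modulo $p^2$. Hence $\kappa$ turns the Bockstein into
\[
u\otimes v_1\otimes\cdots\otimes v_q\longmapsto
uv_1\otimes v_2\otimes\cdots\otimes v_q .
\]
This is the Koszul differential on $\Sym\,V\otimes\Lambda V$. It is exact
on the kernel of the augmentation.

\smallskip
{\em 2nd step: $p$ kills the pro-group $H=H_q(\widetilde M)$.}

The sequence
$0\to\widetilde M\xrightarrow{p}\widetilde M\to\widetilde M/p\to0$ is
exact in the pro-category. By the first step, $H$ and its $p$-torsion
$H[p]$ have the same image in $H_q(\widetilde M/p)$. Thus $H=pH+H[p]$,
and therefore $pH=p^nH$ for all $n\ge1$. But $p^n$ kills the $n$-th term
of $H$. So $pH$ maps to zero in every term, which means $pH=0$.

\smallskip
{\em 3rd step: conclusion.}

The map $\ell:C(\Gamma_n)/p^n\to\Ba(D_n)$ is obtained by applying
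$\Z/p^n\otimes^L_{D_n}-$ to the augmentation of $M_n$. So the homology of
its fibre is the abutment of a spectral sequence with terms
$\mathrm{Tor}^{D_n}_i(\Z/p^n,H_j(\widetilde M_n))$. By the second step,
the $q$-th homology pro-group of the fibre is killed by $p^{q+1}$. Now
apply Lemma~\ref{towers}(a).

It remains to replace $\widetilde C(\Gamma_n)/p^n$ by
$\widetilde C(\Gamma_n)$. The reduced integral homology of $V$ is killed
by $p$. By \eqref{central} and induction, each reduced homology group of
$\Gamma_n$ is killed by a power of $p$. So Lemma~\ref{towers}(b) applies.
\end{proof}

\section{Lie algebra homology and differential forms}\label{sec.lie}

\noindent
We now describe the homology of a matrix Lie algebra by differential
forms. The point to retain is that the description is given by elements
of the Weil algebra.

Fix $N\ge1$. Let $A$ be the $p$-adic completion of a smooth $W$-algebra.
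Put $A_n=A/p^n$ and $\Omega_A=\varprojlim\Omega_{A_n/W_n}$. We use the
notation of Section~\ref{sec.lazard} with $R=\Mat_N(A)$.

\begin{defn}\label{defexp}
Set
\[
L(A)=\big(\varprojlim_n\widetilde\Lambda(\fg_n)\big)_\Q,\quad
P(A)=\bigoplus_{r=1}^N\Omega_A^{<r}[2r-1],\quad
S(A)=\bigoplus_{i=1}^N\Sym^i\big(P(A)_\Q\big).
\]
Here $\Sym^i$ denotes the $\Sigma_i$-coinvariants of the completed tensor
power of a complex of $\Q_p$-Banach spaces. For a continuous chain map
$u:L(A)\to P(A)_\Q$ put
\[
\Exp(u)=\sum_{i=1}^N u^i/i!\ :\ L(A)\to S(A).
\]
The cup power $u^i$ is the iterated coproduct, followed by
$u^{\otimes i}$ and the projection to $\Sym^i$.

Likewise, let $\{C_n\}$ be a tower of differential graded coalgebras,
termwise free over $\Z/p^n$, and let $u:\{C_n\}\to\{P(A)/p^n\}$ be a map
of towers. Its cup powers map $C_n$ to $P(A)^{\otimes i}/p^n$. Passing to
the limit, the same formula defines
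$\Exp(u):(\holim C_n)_\Q\to S(A)$. In both cases homotopic maps $u$ give
homotopic maps $\Exp(u)$.
\end{defn}

Consider $N\times N$ matrices $x_1,\dots,x_q$ of indeterminates. Call a
polynomial differential form over $K$ in their entries \emph{multilinear}
if each of its monomials contains, for each $i$, exactly one factor that
is an entry of $x_i$ or of $dx_i$. Let $\sW^{q,j}$ be the space of
multilinear $j$-forms that are alternating in $x_1,\dots,x_q$.

The shuffle product, the Chevalley--Eilenberg differential $\delta$ and
the de Rham differential $d$ make $\sW$ the \emph{Weil algebra} of
$\mathfrak{gl}_N(K)$. It is the free graded commutative algebra on the
entries of $\omega=x_1$, in bidegree $(1,0)$, and of $d\omega$, in
bidegree $(1,1)$. Put $F^r\sW=\bigoplus_{j\ge r}\sW^{*,j}$. By
substitution, a cocycle of total degree $2r-1$ in $\sW/F^r$ gives a
continuous chain map $L(A)\to\Omega_A^{<r}[2r-1]_\Q$. Cohomologous
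cocycles give continuously homotopic maps.

\begin{lem}\label{weil}
For $r\ge1$ the boundary map
$\partial:H^{2r-1}(\sW/F^r)\to H^{2r}(F^r\sW)$ is bijective. Its target
is the space $I^r$ of invariant homogeneous polynomials of degree $r$ on
$\mathfrak{gl}_N(K)$.
\end{lem}

\begin{proof}
The complex $(\sW,d)$ is a Koszul complex, so the total complex has no
cohomology in positive degrees. The complex $F^r\sW$ starts in degree
$2r$, with the polynomials of degree $r$ in $d\omega$. These are killed
by $d$. Since $\delta(d\omega)=\pm[\omega,d\omega]$, they are killed by
$\delta$ exactly when they are invariant.
\end{proof}

\begin{prop}\label{lqt}
There are cocycles $w_r\in\sW/F^r$ of degree $2r-1$, for $1\le r\le N$,
such that for every $A$ the map $\Exp(w):L(A)\to S(A)$ is bijective on
$H_q$ for $q<N$.
\end{prop}

\begin{proof}
Let $Z$ be the cyclic module with
$Z_q=(\varprojlim A_n^{\otimes(q+1)})_\Q$, the tensor products being over
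$\Z$. Let $C^\lambda$ be its Connes complex and $\sB$ the total complex
of its $(b,B)$-bicomplex \cite[\S2.1]{Lo}.

\smallskip
{\em 1st step: the argument of Loday--Quillen and Tsygan.}

The formula
\[
x_0\wedge\cdots\wedge x_q\longmapsto
\sum_{\sigma\in\Sigma_q}\sgn(\sigma)\sum_{a_0,\dots,a_q}
(x_0)_{a_0a_1}\otimes(x_{\sigma(1)})_{a_1a_2}\otimes\cdots\otimes
(x_{\sigma(q)})_{a_qa_0}
\]
defines a chain map $\tr:L(A)\to C^\lambda[1]$ \cite[\S10.2]{Lo}. Put
$\fh=\mathfrak{gl}_N(\Q_p)$. Then
\[
L(A)_q=(\fh^{\otimes q}\otimes Z_{q-1}\otimes\sgn)_{\Sigma_q}
\]
is a semisimple $\fh$-module. By Cartan's homotopy formula $\fh$ acts
trivially on homology. So the projection to the coinvariants $L(A)_\fh$
is a quasi-isomorphism.

To $\sigma\in\Sigma_q$ attach the linear form $T_\sigma$ on
$\fh^{\otimes q}$ that multiplies the traces of the products along the
cycles of $\sigma$. For $q\le N$ the $T_\sigma$ are a basis of the
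invariant forms \cite[Ch.~9]{Lo}. Hence $\sum_\sigma T_\sigma\cdot\sigma$
identifies the degree $q$ part of $L(A)_\fh$ with
\[
(\Q_p[\Sigma_q]\otimes Z_{q-1}\otimes\sgn)_{\Sigma_q},
\]
where $\Sigma_q$ acts on itself by conjugation. Decomposing permutations
into cycles identifies this with the degree $q$ part of
$\bigoplus_{i=1}^N\Sym^i(C^\lambda[1])$. The resulting map is
$\Exp(\tr)$, since $\tr^i/i!$ is the sum over the permutations with $i$
cycles. So $\Exp(\tr)$ is bijective on $H_q$ for $q<N$.

\smallskip
{\em 2nd step: passage to forms.}

The ring $A_1$ is a filtered colimit of smooth $\F_p$-algebras, and
$\Omega_{A_n/\Z}=\Omega_{A_n/W_n}$ because $k$ is perfect. By the
Hochschild--Kostant--Rosenberg theorem \cite[Thm.~3.4.4]{Lo}, the
antisymmetrization map
\[
\Omega^q_{A_n/W_n}\to HH_q\big(A_n/(\Z/p^n)\big)
\]
is bijective for $n=1$. By flatness, induction and the five lemma it is
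bijective for all $n$. So the Hochschild homology of $Z$ is
$(\Omega^*_A)_\Q$, by the map
$\mu(a_0\otimes\cdots\otimes a_q)=a_0\,da_1\cdots da_q/q!$. Since
$\mu b=0$ and $\mu B=d\mu$ \cite[\S2.3]{Lo}, we get a quasi-isomorphism
\[
\mu:\sB\to\bigoplus_{r\ge1}\Omega_A^{<r}[2r-2]_\Q .
\]

\smallskip
{\em 3rd step: the cocycles.}

Lemma~\ref{cyclic} gives a quasi-isomorphism $s:C^\lambda\to\sB$ made of
universal rational combinations of faces, degeneracies and cyclic
permutations. So the $r$-th component of $\mu\circ s\circ\tr$ is given by
multilinear alternating forms, independent of $A$. It is a chain map for
every $A$, hence a cocycle $w_r\in\sW/F^r$. By Lemma~\ref{banach} the map
$\mu s$ induces quasi-isomorphisms on all $\Sym^i$. Omitting the summands
with $r>N$ changes nothing in degrees $\le N$. The first step now gives
the result.
\end{proof}

\section{Chern classes and transgression}\label{sec.chern}

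\noindent
Here we replace the Lie algebra cocycles $w_r$ by group cocycles whose
boundaries are polynomials in Chern classes.

We use the following standard facts, see \cite{BI}, \cite{Gi}, \cite{Gr}
and \cite[\S3]{BO2}. A vector bundle on a smooth scheme or simplicial
scheme $Y$ over $W$ or $W_n$ has Chern classes
$c_r\in H^{2r}(Y,F^r\Omega)$. They are functorial and satisfy the Whitney
formula, and $c_1$ of a line bundle is given by $d\log$. Their images in
de Rham cohomology correspond under $\Phi$ to the crystalline Chern
classes of the reduction modulo $p$. The latter are functorial for
morphisms over $k$.

For a smooth affine group scheme $H/W$ let $\Omega(BH)$ be the total
complex of the double complex with terms
$\varprojlim_n\Gamma(H^q_n,\Omega^j)$. It is filtered by the form degree
$j$. We have the universal classes
$c_r\in H^{2r}(F^r\Omega(B\GL_N))$.

\begin{defn}
Let $\bG$ be the affine space $\Mat_N$ with the law $y*y'=y+y'+pyy'$.
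It is a smooth group scheme over each $W_n$, so $\Omega(B\bG)$ is
defined. Let $\pi:\bG\to\GL_N$ be the homomorphism $y\mapsto1+py$.

Expand a $j$-form $\alpha$ on $\bG^q$ as a power series in the entries of
$x_i=py_i$, and let $\alpha_{\rm mult}$ be its multilinear part. The
\emph{van Est map} is
\[
v(\alpha)=\sum_{\sigma\in\Sigma_q}\sgn(\sigma)\,
\alpha_{\rm mult}(x_{\sigma(1)},\dots,x_{\sigma(q)})\in\sW^{q,j}.
\]
\end{defn}

Note that $\pi$ is trivial modulo $p$, and that it identifies $\bG(A)$
with $1+pR\supset G$. This gives maps $\Gamma_n\to\bG(A_n)$. By pullback,
$\alpha$ defines a function $G^q\to\Omega^j_A$, which modulo $p^n$
factors through $\Gamma_n^q$.

\begin{lem}\label{vanest}
There is a unique continuous multilinear map
$\alpha^\sharp:D^q\to\Omega^j_A$ with
$\alpha^\sharp(\ell g_1,\dots,\ell g_q)=\alpha(g_1,\dots,g_q)$. The
assignment $\alpha\mapsto\alpha^\sharp$ commutes with both differentials,
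and $\alpha^\sharp\circ\alt=v(\alpha)$.
\end{lem}

\begin{proof}
Consider the functions $\sum_i\varphi_i(y,\dots,y)$ of
$y\in\bG(A)^q=R^q$, where $\varphi_i$ is a $\Z_p$-multilinear map in $i$
variables with values in $\Omega^j_A$, and $\varphi_i\to0$ uniformly. The
function $\alpha$ is of this kind. The Lie algebra $\fg^{\oplus q}$ acts
on such functions by left invariant derivations: an element $pa\in\fg$
differentiates along the vector field $a+pya$. So its enveloping algebra
acts. Put $\alpha^\sharp(u)=(u\alpha)(1)$, and extend to $D^q$ by
continuity.

For $x_i\in\fg$, the expression
$\alpha(\exp(pt_1x_1),\dots,\exp(pt_qx_q))$ is a restricted power series
in $t_1,\dots,t_q$. Its Taylor expansion, evaluated at $t_i=1$, is the
required identity. On $\fg^q$ the map $\alpha^\sharp$ is
$\alpha_{\rm mult}$, so $\alpha^\sharp\circ\alt=v(\alpha)$.

The closed span of $\ell(G)$ in $D_\Q$ is a subalgebra. It contains every
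$x\in\fg$, as $x=\lim_i(\ell(\exp p^ix)-1)/p^i$. So it is all of $D_\Q$.
This gives uniqueness. It also gives the compatibility with the
differentials, which holds on $\ell(G)$.
\end{proof}

Taking for $A$ the completed polynomial ring on the entries of the $y_i$,
we see that $v:\Omega(B\bG)\to\sW$ is a map of filtered complexes. By its
definition it takes cup products to shuffle products.

\begin{lem}\label{chernweil}
The $K$-algebra $\bigoplus_rI^r$ is generated by the classes
$v(\pi^*c_r)$.
\end{lem}

\begin{proof}
The map $v$ commutes with restriction to diagonal matrices. There $c_r$
becomes, up to sign, the $r$-th elementary symmetric function of the
classes $d\log(1+x_{aa})$, and $v(d\log(1+x_{aa}))=d\omega_{aa}$. An
invariant polynomial is determined by its restriction to diagonal
matrices. So, up to sign, the $v(\pi^*c_r)$ are the coefficients of the
characteristic polynomial.
\end{proof}

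By Lemmas~\ref{weil} and~\ref{chernweil} there are an integer $e\ne0$ and
classes $f_r\in H^{2r}(F^r\Omega(B\GL_N))$, each a polynomial over $W$ in
the Chern classes, such that
\begin{equation}\label{choice}
v(\pi^*f_r)=e\,\partial[w_r]\qquad(1\le r\le N).
\end{equation}
We remain free to multiply $e$ and all $f_r$ by a common nonzero integer.

\begin{thm}\label{local}
Let $b_r\in\Omega(B\bG)/F^r$ be any cocycles of degree $2r-1$ with
$\partial[b_r]=\pi^*f_r$. Let $b:C(\Gamma_n)/p^n\to P(A)/p^n$ be the map
of towers they define. Then
\[
\Exp(b):\big(\holim_n\widetilde C(\Gamma_n)\big)_\Q\to S(A)
\]
is bijective on $H_q$ for $q<N$.
\end{thm}

\begin{proof}
The maps $\ell$ and $\alt$ respect coproducts. So Lemma~\ref{vanest}
gives
\[
\Exp(b)=\Exp(b^\sharp)\circ\ell,\qquad
\Exp(v(b))=\Exp(b^\sharp)\circ\alt .
\]
By Proposition~\ref{lazard} it suffices to treat $\Exp(v(b))$. By
\eqref{choice} and Lemma~\ref{weil}, $v(b_r)$ is cohomologous to $ew_r$.
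Hence $\Exp(v(b))$ is homotopic to $\Exp(ew)$. This is $\Exp(w)$ followed
by multiplication by $e^i$ on $\Sym^i$, and Proposition~\ref{lqt}
applies.
\end{proof}

\section{The Hodge condition and the Leray--Hirsch argument}
\label{sec.hodge}

\noindent
We show that the Hodge condition allows the cocycles $b_r$ to be glued
over $X$, and then prove Theorem~\ref{main}.

Let $E$ be a vector bundle of rank $N$ on $X_2$, with reduction $E_1$. We
keep the notation of Section~\ref{sec.lift}. For a given $U$ put
$A=\varprojlim\sO(U_n)$, so that \eqref{fibre} reads
$\sG_n(U)\simeq B\Gamma_n$.

\begin{prop}\label{glue}
Let $r\ge1$ and let $f\in H^{2r}(F^r\Omega(B\GL_N))$ be a polynomial in
the Chern classes. Let $f(E_1)$ be the same polynomial in the crystalline
Chern classes of $E_1$. Suppose that $\Phi^{-1}f(E_1)$ maps to zero in
$H^{2r}(X,\Omega^{<r})$. Then there exist a cocycle
$b\in\Omega(B\bG)/F^r$ with $\partial[b]=\pi^*f$, and a map
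\[
\beta:C(\sG_n(U))\to\Omega^{<r}(U_n)[2r-1],
\]
natural in $U$ and $n$, such that for each fixed $U$ the maps of towers
$\beta$ and $b$ are homotopic.
\end{prop}

\begin{proof}
Consider pairs $(T,n)$ with $T$ smooth and affine over $W_n$. A morphism
$(T',n')\to(T,n)$ is a $W$-morphism $T'\to T$, where $n'\le n$.
Berthelot's comparison \cite[\S7]{BO1} is a natural equivalence between
the de Rham complex $\Omega(T)$ and $R\Gamma_\cris(T_1/W_n)$.

For $H=\GL_N$ or $\bG$, the presheaf $T\mapsto H(T)^q$ is the union of
the presheaves represented by the pairs $(H^q_n,n)$. By Yoneda's lemma,
the complex of natural maps $C(BH(T))\to\Omega(T)$ is therefore
$\Omega(BH)$. The same holds for $F^r\Omega$ and $\Omega^{<r}$. So $f$
and its image in $H^{2r}_\cris(B\GL_{N,k}/W)$ give a commutative square
of functors of $T$,
\[
\begin{CD}
C(B\GL_N(T)) @>f>> F^r\Omega(T)[2r]\\
@VVV @VVV\\
C(B\GL_N(T_1)) @>f_\cris>> \Omega(T)[2r].
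\end{CD}
\]
Here we identify $B\GL_N(T)$ with the groupoid of free bundles of rank
$N$ on $T$. Put $Q(T)=\Omega^{<r}(T)[2r]$. Let $\theta$ be $f_\cris$
followed by the projection to $Q(T)$. The square provides a null-homotopy
$h$ of the restriction of $\theta$ to $C(B\GL_N(T))$.

Suppose that a diagram of groupoids $Y$ maps to $B\GL_N(T)$, and that the
composite to $B\GL_N(T_1)$ is factored through a point $y$. Any
null-homotopy $\eta$ of $\theta(y):\Z\to Q$ gives a second null-homotopy
of $C(Y)\to Q$. The difference $h-\eta$ is then a map $C(Y)\to Q[-1]$. We
use this twice.

First take $Y=B\bG(T)$, for all $T$. Then $y$ is the trivial bundle. Let
$\eta_0$ be the value of $h$ at the base point of $B\GL_N(T)$. By
Yoneda's lemma $h-\eta_0$ is represented by a cocycle
$b\in\Omega(B\bG)/F^r$. Its boundary is $\pi^*f$ minus the value of $f$
at the base point. That value is zero, because $F^r\Omega$ of
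$\mathrm{Spec}\,W_n$ vanishes.

Next take $Y=\sG_n(U)$ and $T=U_n$, for varying $U$ and $n$. Then
$y=E_1|_{U_1}$. The homotopy class of the natural map $\theta(y)$ lies in
\[
H^{2r}\big(\RG\holim_n\Omega^{<r}(U_n)\big)=H^{2r}(X,\Omega^{<r}),
\]
the equality being the theorem on formal functions. By functoriality of
crystalline Chern classes it is the image of $\Phi^{-1}f(E_1)$, hence
zero. Choose a natural null-homotopy $\eta$ and put $\beta=h-\eta$.

Finally fix $U$ and a basis of $E|_{U_2}$. The map
$B\Gamma_n\simeq\sG_n(U)\to B\GL_N(U_n)$ factors through $B\bG(U_n)$,
compatibly with the trivializations modulo $p$. So $\beta-b$ is the
augmentation followed by the map of towers
$\eta_0-\eta:\Z\to Q(U_n)[-1]$. The class of the latter lies in
$H^{2r-1}(\Omega_A^{<r})$, which is zero because $2r-1\ge r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume $X$ connected. The space
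$\bigoplus_rF^rH^{2r}_\dR(X_K/K)$ is a graded $K$-algebra. By Newton's
formulas, (a) holds if and only if all the Chern classes of $\xi_1$ lie
in it.

\smallskip
(b)$\Rightarrow$(a). After multiplying by a nonzero integer, $\xi_1$
comes from a compatible system $\xi_n\in K_0(X_n)$. The image of
$\Phi^{-1}c_r(\xi_1)$ in $H^{2r}_\dR(X_n/W_n)$ is $c_r(\xi_n)$, which
comes from $H^{2r}(X_n,F^r\Omega)$. Hence $\Phi^{-1}c_r(\xi_1)$ maps to
zero in
$\varprojlim_nH^{2r}(X_n,\Omega^{<r})=H^{2r}(X,\Omega^{<r})$.

\smallskip
(a)$\Rightarrow$(b). Both conditions define $\Q$-subspaces, and both hold
for classes coming from $K_0(X)$. By Corollary~\ref{reduction} we may
assume that $\xi_1=[E_1]$ for a vector bundle $E$ on $X_2$. Choose the
cover $U^0,\dots,U^m$. Then add a trivial bundle to $E$, so that its rank
satisfies $N>m$.

Choose $f_1,\dots,f_N$ as in \eqref{choice}. By (a), the image of
$\Phi^{-1}f_r(E_1)$ in $H^{2r}(X,\Omega^{<r})$ is torsion. After
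multiplying all $f_r$ by a nonzero integer, these images vanish.
Proposition~\ref{glue} gives $\beta=(\beta_1,\dots,\beta_N)$. The
augmentation and $\Exp(\beta)$ together define a map
\begin{equation}\label{lh}
\big(\holim_nC(\sG_n(U))\big)_\Q\longrightarrow\Q\oplus S(A),
\end{equation}
natural in $U$. By Theorem~\ref{local} it is bijective on $H_q$ for
$q<N$, for each $U$. So its cone has homology only in degrees $\ge N$,
and $\RG$ of the cone has homology only in degrees $\ge N-m\ge1$.

Therefore \eqref{lh} is surjective on $H_0\RG$. In particular the class
$(1,0)$ is in the image, so the augmentation on
$H_0(\RG\holim_nC(\sG_n))$ is not zero. Proposition~\ref{criterion}, with
$\nu=\infty$, gives (b).
\end{proof}

\appendix
\section{Homological algebra}

\noindent
We record three elementary facts used above.

\begin{lem}\label{towers}
Let $\{Y_n\}$ be a tower of spectra or of complexes.
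\begin{itemize}
\item[(a)] If each pro-group $\{\pi_qY_n\}_n$ is killed by a nonzero
integer, then $(\holim Y_n)_\Q=0$.
\item[(b)] If the $Y_n$ are complexes and each $H_q(Y_n)$ is killed by a
power of $p$, then $\holim Y_n\simeq\holim(Y_n\otimes^L\Z/p^n)$.
\end{itemize}
\end{lem}

\begin{proof}
Part (a) follows from the Milnor sequence, since $\varprojlim$ and
$\varprojlim^1$ are additive functors of the pro-group. In (b) each $Y_n$
is derived $p$-complete. So both sides equal
$\holim_{n,i}Y_n\otimes^L\Z/p^i$.
\end{proof}

\begin{lem}\label{banach}
A continuous quasi-isomorphism between bounded below complexes of
$\Q_p$-Banach spaces induces quasi-isomorphisms on completed tensor
powers and symmetric powers.
\end{lem}

\begin{proof}
Every $\Q_p$-Banach space is isomorphic to one with an orthonormal basis
\cite[\S1]{Se2}. By the open mapping theorem, continuous surjections
therefore split. So the cone is continuously contractible, and the map is
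a continuous homotopy equivalence. The same then holds for its tensor
powers. Taking $\Sigma_i$-coinvariants is exact.
\end{proof}

\begin{lem}\label{cyclic}
For cyclic $\Q$-vector spaces $Z$, the projection
$\sB(Z)\to C^\lambda(Z)$ has a natural homotopy inverse. Its components
are rational linear combinations of operators from the cyclic category.
\end{lem}

\begin{proof}
The projection is a quasi-isomorphism for every $Z$
\cite[\S\S2.1, 2.5]{Lo}. As a functor of $Z$, each term of its cone is a
direct summand of a finite sum of the representable functors
$Z\mapsto Z_q$. So the cone is an exact, bounded below complex of
projective additive functors, and is contractible. The description of the
components is Yoneda's lemma.
\end{proof}

\end{document}
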